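\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Cohomology of a smoothing]
{Cohomology lattices of a smoothing without mixed Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.-H. Lee computed $H^2$ and $H^{2n-2}$ of the generic fiber of a semistable degeneration from the central fiber, up to torsion, when $h^{2,0}=0$ and a certain pairing is unimodular. We give a short proof of his theorem, in which the unimodularity itself forces the monodromy to be trivial. For K\"ahler central fibers we also dispense with the Clemens--Schmid sequence.
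\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{semistable degeneration} is a family of compact complex $n$-folds $X_t$ over a punctured disk, completed by a reduced simple normal crossing fiber $X_0=Y_1\cup\dots\cup Y_r$ so that the total space $X$ is smooth. The smoothing theorem of Y. Kawamata and Y. Namikawa (\cite{KaNa}) produces many Calabi--Yau manifolds as generic fibers of such families. To identify them, N.-H. Lee attached to $X_0$ two groups $RG^2(X_0,\Z)$ and $RG^{2n-2}(X_0,\Z)$ and a pairing between them. Under his standing assumption that the Clemens--Schmid sequence is exact, he proved (Theorem 5.5 in \cite{Le}):

\smallskip
\noindent\emph{If $X_t$ is K\"ahler with $h^{2,0}(X_t)=0$ and the pairing is unimodular, then these two groups are $H^2(X_t,\Z)$ and $H^{2n-2}(X_t,\Z)$ up to torsion.}
\smallskip

Lee's proof begins with three consequences of the Clemens--Schmid sequence, taken from his thesis \cite{Th}: restriction from $X$ to $X_t$ is rationally surjective in degree $2$, it is so in degree $2n-2$, and $h^2(X_t)=h^2(X_0)-r+1$. He then treats degree $2$ by a series of rank computations and degree $2n-2$ by a separate study of kernels. Unimodularity enters only at the end, to remove a finite index.

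Here we use unimodularity from the start. The proof has three steps.
\begin{enumerate}
\item A class in $H^2(X,\Z)$ that vanishes on every $Y_\alpha$ is torsion, because on $X_0$ it is the Chern class of a flat line bundle.
\item A non-trivial unipotent monodromy would therefore give a non-zero vector in the kernel of the pairing. So the monodromy is trivial.
\item Dual bases of Lee's two groups then give dual bases of the two cohomology lattices of $X_t$.
\end{enumerate}
These steps are Sections \ref{flat} and \ref{constr}. They need no mixed Hodge structure and no rank formula, and they use the assumed exactness at a single term, in degree $2$. Section \ref{circ} is a complement. It verifies that exactness directly when $X_0$ is K\"ahler, so that in the Calabi--Yau applications the theorem of Clemens and Schmid is not needed at all. We do not address Lee's conjecture that the pairing is always unimodular.

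The statement (1) is a well-known consequence of mixed Hodge theory (\cite{St}). Our proof of it combines a folklore lemma on flat bundles with the lifting argument of P. Du Bois and P. Jarraud (\cite{DuJa}). Step (3) is a condensed form of Lee's index argument (Proposition 5.3 in \cite{Le}). We have not seen step (2) elsewhere, though we have not consulted \cite{Th}. A different relation between non-degenerate cup products and monodromy appears in T. Sano's paper \cite{Sa}. Among related results, K. Hashimoto and T. Sano (\cite{HaSa}) compute $H^2(X_t,\Z)$ by the Clemens contraction for certain unions of two $3$-folds along a $K3$ surface. D. Arapura, F. Greer and Y. Zhang (\cite{AGZ}) prove that invariant integral classes of degree $2$ extend in projective degenerations with $q(X_t)=0$, and they also discuss the extension of divisor classes. Section \ref{circ} uses the standard spreading out of cycles; compare the specialization after a ramified base change in Section 4 of \cite{BBG}.

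\section{A quick example}

Let us see the dual bases in the first example of \cite{Le}. Take $Y_1=\PP^3$ and a smooth quartic $D\subset \PP^3$. Let $Y_2$ be the blow-up of $\PP^3$ along a smooth curve in $|\cO_D(8)|$, and glue $Y_1$ to $Y_2$ along $D$. Write $H$ for the hyperplane class on either component and $E$ for the exceptional divisor.

The pairs of divisor classes that agree on $D$ are the $(xH,\,yH+zE)$ with $x=y+8z$. They have the basis $a=(H,H)$ and $(D,-D)=(4H,E-4H)$. The group $RG^2(X_0,\Z)$ is the quotient by $(D,-D)$, so it is generated by $a$. If $\ell\subset Y_1$ is a line and $f$ is a fiber of $E$, then both entries of $b=(\ell,4f)$ have degree $4$ on $D$, and $a\cdot b=1$. Hence the pairing is unimodular, and $a$, $b$ give generators of $H^2(X_t,\Z)$, $H^4(X_t,\Z)$ up to torsion.

\section{Notations and preliminaries}

We keep the setting of \cite{Le}. Thus $\pi:X\to\bar\Delta$ is a semistable degeneration over a closed disk, and its fibers $X_t$ for $t\ne0$ are connected K\"ahler $n$-folds. The total space need not be K\"ahler. Let $i:X_t\hookrightarrow X$ be the inclusion. For an abelian group $A$, let $A_f$ be its quotient by torsion.

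Since $X$ deformation retracts to $X_0$ (\cite{Cl}), we identify their cohomology groups with constant coefficients. Let $G^m(X_0,\Z)$ be the image of the restriction map
$$\phi:H^m(X,\Z)\longrightarrow\bigoplus_\alpha H^m(Y_\alpha,\Z).$$
Intersection numbers on the right are computed on each component and added. The cycles $X_t$ and $\sum_\alpha Y_\alpha$ are homologous in $X$, so
\begin{equation}\label{cup}
\phi(l_1)\cdots\phi(l_k)=i^*l_1\cdots i^*l_k
\end{equation}
for classes $l_1,\dots,l_k$ on $X$ of total degree $2n$. Lee's groups are
\begin{align*}
RG^2(X_0,\Z)&=G^2(X_0,\Z)\big/\langle\phi[Y_1],\dots,\phi[Y_r]\rangle,\\
RG^{2n-2}(X_0,\Z)&=G^{2n-2}(X_0,\Z)\big/\{l \mid l\cdot G^2(X_0,\Z)=0\}.
\end{align*}
The second one is torsion free. For $a\in H^2(X,\Z)$ and $b\in H^{2n-2}(X,\Z)$, we write $\bar a$ and $\bar b$ for their images in $RG^2(X_0,\Z)_f$ and $RG^{2n-2}(X_0,\Z)$, and likewise with rational coefficients. As $Y_\alpha$ is disjoint from $X_t$, we have $i^*[Y_\alpha]=0$. So by \eqref{cup} the intersection pairing descends to the two quotients, and
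\begin{equation}\label{pair}
\bar a\cdot\bar b=i^*a\cdot i^*b.
\end{equation}

\begin{condition}[Condition 5.4 in \cite{Le}]\label{uni}
This pairing is unimodular, that is, $RG^2(X_0,\Z)_f$ and $RG^{2n-2}(X_0,\Z)$ have bases dual to each other.
\end{condition}

We take the Clemens--Schmid sequence, whose exactness is assumed throughout \cite{Le}, in its usual sense (\cite{Cl}, \cite{Mo}). It is a sequence of mixed Hodge structures, so it presupposes the Hodge decomposition on the components. (Lee also relies on a K\"ahler property of the components: the proof of his Lemma 4.1 uses that a non-zero effective divisor on $Y_\alpha$ has non-zero class.) We keep only the following two parts of this assumption.
\begin{itemize}
\item[(A)] The map $H^1(Y_\alpha,\R)\to H^1(Y_\alpha,\cO_{Y_\alpha})$ is surjective for each $\alpha$. This is part of the Hodge decomposition in degree one.
\item[(B)] The sequence
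$$H^2(X,\Q)\xrightarrow{\ i^*\ }H^2(X_t,\Q)\xrightarrow{\ N\ }H^2(X_t,\Q)$$
is exact, where $N$ is the logarithm of the unipotent monodromy $T$.
\end{itemize}

\begin{remark}
The theorem is false without some assumption of this kind, as a standard construction shows. Blow up a point of $\PP^1\times\{0\}$ in $\PP^1\times\bar\Delta$, with exceptional curve $C$. Let $X$ be the complement of the zero section in $\cO(C)$, divided by $2^{\Z}$. Then $X_t$ is the product of $\PP^1$ and an elliptic curve, while $X_0$ is a union of two Hopf surfaces. Both of Lee's groups vanish, so Condition \ref{uni} holds, but $H^2(X_t,\Z)=\Z^2$.
\end{remark}

We shall also use Grauert's theorems (\cite{Gr}): the sheaf $R^q\pi_*\cO_X$ is coherent, and it vanishes near every $t$ with $H^q(X_t,\cO_{X_t})=0$.

\section{Flat line bundles on the central fiber}\label{flat}

In this section we assume (A) only. A line bundle on $X_0$ is called \emph{flat} if it comes from $H^1(X_0,\C^*)$. Its Chern class is then torsion, by the sequence $0\to\Z\to\C\to\C^*\to0$.

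\begin{lem}\label{glue}
A line bundle $L$ on $X_0$ with $c_1(L|_{Y_\alpha})=0$ for all $\alpha$ is flat.
\end{lem}
\begin{proof}
By (A) and the exponential sequence, $L|_{Y_\alpha}$ has constant transition functions of modulus one. So it has a hermitian metric $h_\alpha$ with local holomorphic frames of constant length. The function $\log(h_\alpha/h_\beta)$ is pluriharmonic on the compact manifold $Y_\alpha\cap Y_\beta$, hence locally constant.

Fix $p\in X_0$ and a non-zero vector $e$ in the fiber of $L$ at $p$. On each $Y_\alpha$ through $p$, take a local frame $s_\alpha$ of constant length with $s_\alpha(p)=e$. Near $p$, the holomorphic function $s_\alpha/s_\beta$ on $Y_\alpha\cap Y_\beta$ has constant modulus, so it equals $1$. Since $X_0$ has normal crossings, the $s_\alpha$ glue to a local frame of $L$. The ratio of two such frames has constant modulus on each $Y_\alpha$, so it is locally constant.
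\end{proof}

\begin{prop}\label{line}
Suppose that $h^{2,0}(X_t)=0$. Then every class in $H^2(X,\Z)$ is, on a neighborhood of $X_0$, the Chern class of a line bundle.
\end{prop}
\begin{proof}
Let $M^q$ be the stalk of $R^q\pi_*\cO_X$ at $0$. By the exponential sequence it is enough to show that $M^2=0$. Since $h^{0,2}(X_t)=0$ for $t\neq0$, Grauert's theorems show that a power of $t$ kills $M^2$. In view of the exact sequence
$$M^1\longrightarrow H^1(X_0,\cO_{X_0})\longrightarrow M^2\xrightarrow{\ t\ }M^2,$$
it remains to lift each $u\in H^1(X_0,\cO_{X_0})$ to $M^1$. The exponential of $u$ is flat by Lemma \ref{glue}, and the exponential map identifies $\cO_{X_0}/\C$ with $\cO_{X_0}^*/\C^*$. So $u$ comes from $H^1(X_0,\C)=H^1(X,\C)$, and hence from $M^1$.
\end{proof}

\begin{cor}\label{zero}
Suppose that $h^{2,0}(X_t)=0$. If $a\in H^2(X,\Q)$ and $\bar a=0$, then $i^*a=0$.
\end{cor}
\begin{proof}
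By Proposition \ref{line} and Lemma \ref{glue}, the kernel of $\phi$ on $H^2(X,\Z)$ is torsion. So $a$ is a rational combination of the classes $[Y_\alpha]$.
\end{proof}

\section{Construction of $H^2(X_t,\Z)$ and $H^{2n-2}(X_t,\Z)$}\label{constr}

Now we assume (A) and (B).

\begin{prop}\label{onto}
Suppose that $h^{2,0}(X_t)=0$ and that Condition \ref{uni} holds. Then $i^*:H^2(X,\Q)\to H^2(X_t,\Q)$ is surjective.
\end{prop}
\begin{proof}
By (B) we have to show that $N=0$. Otherwise, since $N$ is nilpotent, there is a non-zero $x\in\ker N\cap\operatorname{im}N$. By (B), $x=i^*a$ for some $a$. For any $b\in H^{2n-2}(X,\Q)$, the linear form $y\mapsto y\cdot i^*b$ on $H^2(X_t,\Q)$ is invariant under $T$, so it vanishes on $\operatorname{im}N$. Thus
$$\bar a\cdot\bar b=x\cdot i^*b=0\quad\text{for all }b.$$
Condition \ref{uni} gives $\bar a=0$, and Corollary \ref{zero} gives $x=0$, a contradiction.
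\end{proof}

We can now prove Lee's theorem.

\begin{theorem}\label{main}
If $h^{2,0}(X_t)=0$ and Condition \ref{uni} holds, then $\bar a\mapsto i^*a$ and $\bar b\mapsto i^*b$ define isomorphisms
$$RG^2(X_0,\Z)_f\simeq H^2(X_t,\Z)_f,\qquad RG^{2n-2}(X_0,\Z)\simeq H^{2n-2}(X_t,\Z)_f,$$
which preserve the cup products.
\end{theorem}
\begin{proof}
Lift a pair of dual bases to $a_1,\dots,a_k\in H^2(X,\Z)$ and $b_1,\dots,b_k\in H^{2n-2}(X,\Z)$. By Proposition \ref{onto} and Corollary \ref{zero}, the $i^*a_j$ span $H^2(X_t,\Q)$. By \eqref{pair}, $i^*a_j\cdot i^*b_l=\delta_{jl}$. So the $i^*a_j$ form a basis, and by Poincar\'e duality the $i^*b_j$ form the dual basis of $H^{2n-2}(X_t,\Q)$.

The coordinates of a class in either basis are its products with the members of the other. For an integral class these are integers. Hence the $i^*a_j$ and the $i^*b_j$ are $\Z$-bases of $H^2(X_t,\Z)_f$ and $H^{2n-2}(X_t,\Z)_f$, and $\bar a_j\mapsto i^*a_j$, $\bar b_j\mapsto i^*b_j$ define isomorphisms. For any $a$, the classes $\bar a$ and $i^*a$ have the same coordinates by \eqref{pair}, and likewise for any $b$. So these isomorphisms are the stated maps. They preserve the cup products by \eqref{cup}.
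\end{proof}

\begin{remark}
The hypotheses (A) and $h^{2,0}(X_t)=0$ entered this section only through Corollary \ref{zero}. If $X_0=Y_1\cup Y_2$ and $H^1(Y_1\cap Y_2,\Q)=0$, as in all the examples of \cite{Le}, that corollary is immediate from the Mayer--Vietoris sequence. If one is willing to use mixed Hodge structures, it also follows from the usual weight argument. The limit structure on $H^2(X_t)$ has $F^1=H^2$ and $F^2=0$, so it is pure of weight $2$, and $\ker\phi=W_1H^2(X_0)$ maps to zero in it.
\end{remark}

\section{Circumventing the assumption of exactness}\label{circ}

The proof of Lee's theorem is complete. In applications, however, hypothesis (B) is supplied by the theorem of Clemens and Schmid. We show that this is unnecessary when $h^{2,0}(X_t)=0$. Call $X_0$ \emph{K\"ahler} if some $\omega\in H^2(X_0,\R)$ restricts to a K\"ahler class on every $Y_\alpha$. This holds if $X$ is K\"ahler or if $X_0$ is projective.

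\begin{prop}
Suppose that $X_0$ is K\"ahler and $h^{2,0}(X_t)=0$. Then $i^*:H^2(X,\Q)\to H^2(X_t,\Q)$ is surjective. In particular $T=1$ on $H^2(X_t,\Q)$, and {\rm(A)} and {\rm(B)} hold.
\end{prop}
\begin{proof}
The components are K\"ahler, so (A) holds and Proposition \ref{line} applies. In particular every class of degree $2$ on $X$ has type $(1,1)$ on each $Y_\alpha$. As K\"ahler cones are open, we may take $\omega$ rational, and then integral. It is then the Chern class of a line bundle near $X_0$. This bundle is ample on each $Y_\alpha$ by Kodaira's theorem, hence ample on $X_0$, hence relatively ample near $X_0$. After restricting to a small open disk $\Delta$, we may therefore assume that $X\subset\PP^e\times\Delta$.

The pairs $(Z,t)$ with $Z\subset X_t$ form a closed analytic subset of $\operatorname{Hilb}(\PP^e)\times\Delta$. It has countably many irreducible components. Each is proper over $\Delta$, so its image is a point or all of $\Delta$. Fix $t\ne0$ different from all these points. By the Lefschetz theorem on $(1,1)$-classes, $H^2(X_t,\Q)$ is spanned by the classes of effective divisors $Z$. So it is enough to extend a multiple of such a class $[Z]$ to $X$.

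Let $S$ be a component through $(Z,t)$. It maps onto $\Delta$, so it contains a holomorphic arc $s\mapsto(Z_s,s^m)$, defined for small $|s|$, for some $m\ge1$. Let $X'$ be the pull-back of $X$ by $s\mapsto s^m$. The $(n-1)$-dimensional cycles of the $Z_s$ sweep out a Weil divisor $\mathcal Z$ on $X'$. Near its central fiber, $X'$ has local equations $x_1\cdots x_k=s^m$ with $k\le n+1$. Setting $x_j=y_j^m$ and $s=y_1\cdots y_k$ exhibits it locally as the quotient of a manifold by the group
$$\{(\zeta_1,\dots,\zeta_k)\mid \zeta_j^m=1,\ \zeta_1\cdots\zeta_k=1\},$$
whose order divides $m^n$. Taking norms of local equations shows that $m^n\mathcal Z$ is Cartier. Let $c\in H^2(X',\Z)$ be its Chern class.

The central fiber of $X'$ is again $X_0$, so there is an $a\in H^2(X,\Z)$ with $a|_{X_0}=c|_{X_0}$. The pull-back of $a$ then agrees with $c$ on a neighborhood of $X_0$ in $X'$. Thus $a$ restricts to $m^n[Z_s]$ on $X_{s^m}$ for small $s\neq0$. The part of $S$ over $\Delta\setminus\{0\}$ is connected, and along it both the restriction of $a$ and the cycle class are locally constant. Hence $i^*a=m^n[Z]$.
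\end{proof}

\end{document}
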